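\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Sk}{S}

\begin{document}
\title[Affine Faber-Krahn and Kohler-Jobin inequalities]
{An affine Faber-Krahn inequality and the full Kohler-Jobin scale for the
Monge-Amp\`ere operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bounded convex domain $\Omega\subset\R^n$, let $r_q(\Omega)$ be the radius
of the ball which has the same best constant as $\Omega$ in the $L^q$ Sobolev
inequality for the Monge-Amp\`ere energy. We prove that, unless $\Omega$ is an
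ellipsoid, $r_q(\Omega)$ increases strictly from one side of the
Blaschke-Santal\'o inequality to the other as $q$ goes from $0$ to $\infty$.
In particular, ellipsoids minimize the Monge-Amp\`ere eigenvalue when the volume
of the polar body is prescribed. This improves the Faber-Krahn inequality, and
gives its $L^2$ stability with optimal exponent and optimal constant. An improved
Faber-Krahn inequality is also proved for $k$-Hessian operators, when the
eigenfunction has convex level sets.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we study sharp lower bounds, and their stability, for the eigenvalue
\[
\lambda_k(\Omega)=\min_u\frac{\int_\Omega(-u)\Sk_k(D^2u)\,dx}
{\int_\Omega(-u)^{k+1}\,dx}
\]
of the $k$-Hessian operator. Here $\Omega\subset\R^n$, $n\ge2$, is a bounded convex
domain, $\Sk_k(D^2u)$ is the sum of the principal $k\times k$ minors of $D^2u$, and
$u$ ranges over the nonzero $k$-convex functions vanishing on $\de\Omega$. Our main
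concern is the Monge-Amp\`ere operator, $k=n$.

The symmetrization of Talenti and Tso \cite{ta,tso} leads to the Faber-Krahn
inequality
\begin{equation}\label{fk}
\lambda_k(\Omega)\ge\lambda_k(\Omega^*_{k-1}),
\end{equation}
where $\Omega^*_{k-1}$ is the ball with the same $(k-1)$-th quermassintegral as
$\Omega$ (see \cite{bt,ga}). The proof needs an eigenfunction with convex level
sets, which is automatic for $k=n$. In that case the constraint is the mean width,
and there is also the upper bound $\lambda_n(\Omega)\le\lambda_n(\Omega^*_0)$ of
Brandolini, Nitsch and Trombetti \cite{bnt}, in terms of the volume. The eigenvalue
$\lambda_n$ and the volume are invariant under unimodular affine maps, but the mean
width is not. So \eqref{fk} loses an arbitrarily large factor even on ellipsoids.

The stability of \eqref{fk} was studied by Della Pietra and Gavitone \cite{dg}. For
$k=n$ they showed that, if $\lambda_n(\Omega)\le(1+\eps)\lambda_n(\Omega^*_{n-1})$,
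then the Hausdorff asymmetry of $\Omega$ is at most $C_n\eps^{1/((n+1)(n+3))}$.
Further quantitative results are in \cite{gs,ms,ps}. For the Laplacian, the sharp
exponent with respect to the Fraenkel asymmetry was found in \cite{bdv}.

A different way of sharpening such inequalities goes back to Kohler-Jobin
\cite{kj1,kj2} (see also \cite{br}), who replaced the geometric constraint by a
variational one. For the Monge-Amp\`ere operator the relevant quantities are
\[
\Lambda_q(\Omega)=\inf_u\frac{\int_\Omega(-u)\det D^2u}{\|u\|_{L^q(\Omega)}^{n+1}},
\qquad 0<q\le\infty .
\]
Thus $\Lambda_{n+1}=\lambda_n$, and $\Lambda_1^{-1/n}$ is the torsional rigidity.
Let $r_q(\Omega)$ be the radius of the ball with the same $\Lambda_q$ as $\Omega$.
Della Pietra, Masiello, Nitsch, Salerno and Trombetti \cite{dmnst} have recently
proved that $r_1\le r_p$ for $p>1$. Their proof relies on the fact that a truncated
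torsion function is again a torsion function. In the plane, Ala, Brandolini and
Intrabartolo \cite{abi} have connected the torsion to the eigenvalue through the
equations $\det D^2u=1+\alpha u^2$.

Our aim is to compare any two exponents, in any dimension, and to identify the two
ends of the scale. We prove that, for every bounded convex domain,
\begin{equation}\label{scale}
\left(\frac{|\Omega|}{\omega_n}\right)^{1/n}\le r_q(\Omega)\le r_p(\Omega)\le
\left(\frac{\omega_n}{|\Omega^\circ|}\right)^{1/n},\qquad 0<q<p<\infty .
\end{equation}
Here $\omega_n$ is the volume of the unit ball $B$, and $\Omega^\circ$ is the polar
body with respect to the Santal\'o point. The outer terms are the limits of $r_q$ as
$q\to0$ and $q\to\infty$, and each inequality is strict unless $\Omega$ is an
ellipsoid. The chain \eqref{scale} contains the inequalities of \cite{bnt} and
\cite{dmnst} quoted above, which bound $\lambda_n$ from above. It also gives a bound
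from below, namely the affine Faber-Krahn inequality
\begin{equation}\label{afk}
\lambda_n(\Omega)\ge\lambda_n(B)\,\frac{|\Omega^\circ|^2}{\omega_n^2}.
\end{equation}
This implies \eqref{fk} for $k=n$, with an explicit remainder which is exact on all
ellipsoids. As a consequence we find the best exponent and the best constant in the
$L^2$ stability of \eqref{fk} for $k=n$.

The idea of differentiating the radius of the comparison ball with respect to a
parameter is due to Kohler-Jobin \cite{kj2}, and it is also used in \cite{abi}. The
sign of the derivative is decided by a comparison of Chiti type \cite{ch}. We obtain
this comparison by a sliding argument: if it failed at some level, the minimizer
could be improved by replacing its inner level sets with homothetic ones. The use of
homothetic level sets together with the Blaschke-Santal\'o inequality comes from
\cite{bnt} (see also \cite{bb}), and it is applied level by level in \cite{abi}. Our
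argument needs neither regularity nor uniqueness of minimizers, and so it also covers
$q<1$ and $q>n+1$.

Section 2 contains the tools from convex geometry and the basic properties of
$\Lambda_q$. Section 3 is devoted to the Monge-Amp\`ere operator. In Section 4 we
improve \eqref{fk} for $2\le k\le n-1$, keeping the hypothesis on the level sets.

\section{Notation and preliminaries}
Unless more is required, $\Omega$ is any nonempty bounded open convex subset of
$\R^n$, $n\ge2$. We write $h_K$ for the support function of a convex set $K$, and
$\sigma$ for the uniform probability measure on $\mathbb S^{n-1}$. Our reference for
convex geometry is \cite{sch}.

\subsection{Polar bodies and the Blaschke-Santal\'o inequality}
For $z\in\Omega$, the polar body of $\Omega-z$ has volume
\[
|(\Omega-z)^\circ|=\omega_n\int h_{\Omega-z}^{-n}\,d\sigma .
\]
This quantity tends to $+\infty$ as $z\to\de\Omega$, and it is minimal at the
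Santal\'o point $z_\Omega$. We set $\Omega^\circ=(\Omega-z_\Omega)^\circ$ and
\[
r_0(\Omega)=\left(\frac{|\Omega|}{\omega_n}\right)^{1/n},\qquad
r_\infty(\Omega)=\left(\frac{\omega_n}{|\Omega^\circ|}\right)^{1/n},\qquad
R(\Omega)=\int h_\Omega\,d\sigma .
\]
So $R(\Omega)$ is the radius of $\Omega^*_{n-1}$. We have
\begin{equation}\label{bs}
r_0(\Omega)\le r_\infty(\Omega)\le R(\Omega).
\end{equation}
The first inequality is the Blaschke-Santal\'o inequality, in which equality holds
exactly for ellipsoids. The second one is Jensen's inequality.

\subsection{The Monge-Amp\`ere energy and the level sets}
Let $\A(\Omega)$ be the set of nonzero convex functions $u\in C(\overline\Omega)$
which vanish on $\de\Omega$. For such a function, $Mu$ is its Monge-Amp\`ere measure,
$\E(u)=\int_\Omega(-u)\,dMu$, $T_u=\max|u|$, and
\[
\Omega_t=\{-u>t\},\qquad \mu_u(t)=|\Omega_t|,\qquad t\ge0 .
\]

By a \emph{family} in $\Omega$ we mean a decreasing family $(K_t)_{0\le t<T}$ of
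nonempty open convex sets, with $T<\infty$ and $K_0=\Omega$, such that each function
$t\mapsto h_{K_t}(\xi)$ is locally absolutely continuous on $[0,T)$. We associate to
it the functions
\[
y(t,\xi)=-\de_th_{K_t}(\xi),\qquad
\gamma(t)=\omega_n\int y(t,\xi)^{-n}\,d\sigma(\xi).
\]
The level sets of $u\in\A(\Omega)$ form a family, because
$t\mapsto h_{\Omega_t}(\xi)$ is concave and continuous at $0$. We write $\gamma_u$
for the corresponding $\gamma$.

Versions of the next lemma are in \cite[Sections 4 and 6]{dmnst}. We give a short
proof based on the Legendre transform $u^*(p)=\max_{\overline\Omega}(x\cdot p-u(x))$.

\begin{lemma}\label{energy}
For every $u\in\A(\Omega)$ we have
\begin{equation}\label{en}
\E(u)=(n+1)\int_{\R^n}(u^*-h_\Omega)\,dp=\int_0^{T_u}\gamma_u\,dt
\end{equation}
and
\begin{equation}\label{alex}
|u(x)|^{n+1}\,|(\Omega-x)^\circ|\le\E(u),\qquad x\in\Omega .
\end{equation}
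Moreover, if a family $(K_t)$ in $\Omega$ satisfies $\int_0^T\gamma\,dt<\infty$,
there is $w\in\A(\Omega)$ such that
\[
w\le-t\ \text{ on }K_t\ \text{ for all }t,\qquad \E(w)\le\int_0^T\gamma\,dt .
\]
If the sets $K_t$ are balls centered at the origin, then $w$ is radial.
\end{lemma}

\begin{proof}
For a.e.\ $p$, the point $x=Du^*(p)$ satisfies $-u(x)=u^*(p)-p\cdot Du^*(p)$. Either
$x\in\Omega$ and $p\in\de u(x)$, or $x\in\de\Omega$ and $u(x)=0$. Since $h_\Omega$ is
$1$-homogeneous, this gives
\[
\E(u)=\int_{\R^n}(G-p\cdot DG)\,dp,\qquad G=u^*-h_\Omega .
\]
Along each ray from the origin, $G$ is convex and decreases to $0$. By Tonelli's
theorem $\int(-p\cdot DG)\,dp=n\int G\,dp$, which proves the first equality in
\eqref{en}.

Given a family, let $g(p)=\sup_t\,(h_{K_t}(p)+t)$. For $s>0$ and $|\xi|=1$,
\[
(g-h_\Omega)(s\xi)=\sup_t\int_0^t(1-sy(\tau,\xi))\,d\tau
\le\int_0^T(1-sy(\tau,\xi))_+\,d\tau ,
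\]
with equality if $y$ is nondecreasing in $\tau$. We integrate in polar coordinates,
using that $\int_0^\infty(1-sy)_+s^{n-1}ds=y^{-n}/(n(n+1))$, and find
\begin{equation}\label{gg}
(n+1)\int_{\R^n}(g-h_\Omega)\,dp\le\int_0^T\gamma\,dt .
\end{equation}
For the level sets of $u$ we have $g=u^*$ and $y$ is nondecreasing. Hence equality
holds in \eqref{gg}, and \eqref{en} is proved.

In general $g$ is convex and $h_\Omega\le g\le h_\Omega+T$. Its Legendre transform
$w$ therefore has domain $\overline\Omega$ and satisfies $w^*=g$, $-T\le w\le0$, and
$w\le-t$ on $K_t$. For $x\in\overline\Omega$ we have
$g-h_\Omega\ge(|w(x)|-h_{\Omega-x})_+$. Integrating,
\[
|w(x)|^{n+1}|(\Omega-x)^\circ|\le(n+1)\int_{\R^n}(g-h_\Omega)\,dp .
\]
This proves \eqref{alex}. Together with \eqref{gg}, it also shows that $w$ vanishes
continuously on $\de\Omega$. Thus $w\in\A(\Omega)$, and the bound for $\E(w)$ follows
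from \eqref{en} and \eqref{gg}.
\end{proof}

\subsection{The eigenvalue and the Sobolev constants}
For $0<q\le\infty$ we define
\[
\Lambda_q(\Omega)=\inf_{u\in\A(\Omega)}\frac{\E(u)}{\|u\|_q^{n+1}} .
\]
The number $\Lambda_{n+1}(\Omega)$ is the Monge-Amp\`ere eigenvalue
$\lambda_n(\Omega)$; see \cite{lions,tso2}, and \cite{le} for general convex domains.
By scaling, the radius $r_q(\Omega)$ of the ball with the same $\Lambda_q$ is given by
\begin{equation}\label{rq}
\Lambda_q(\Omega)=\Lambda_q(B)\,r_q(\Omega)^{-n(1+\frac{n+1}{q})} .
\end{equation}
The cone of height $1$ with vertex over $x$ has energy $|(\Omega-x)^\circ|$. By
\eqref{alex}, it follows that $\Lambda_\infty(\Omega)=|\Omega^\circ|$. Hence for
$q=\infty$ definition \eqref{rq} agrees with the one in Section 2.1.

\begin{lemma}\label{basic}
For $0<q<\infty$ the infimum $\Lambda_q(\Omega)$ is attained, and on a ball it is
attained by a radial function. The function $q\mapsto\log\Lambda_q(\Omega)$ is locally
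Lipschitz on $(0,\infty)$. Moreover $r_q\to r_0$ as $q\to0$, and $r_q\to r_\infty$ as
$q\to\infty$.
\end{lemma}

\begin{proof}
Let $u\in\A(\Omega)$ with $T_u=1$. Comparison with the cone over a minimum point of
$u$ gives
\begin{equation}\label{cone}
c_q\le|\Omega|^{-1/q}\|u\|_q\le1,\qquad c_q^{\,q}=\frac{n!}{(q+1)\cdots(q+n)} .
\end{equation}
Hence $\Lambda_\infty\le|\Omega|^{(n+1)/q}\Lambda_q\le c_q^{-n-1}\Lambda_\infty$, both
for $\Omega$ and for $B$. Since $c_q\to1$ as $q\to\infty$, and $c_q$ has a positive
limit as $q\to0$, the two limits follow from \eqref{rq}.

Next, $|u|^q\,|\log|u||\le1/(eq)$. By \eqref{cone}, the functions
$q\mapsto\log\|u\|_q$ are then locally Lipschitz, uniformly in $u$. So
$\log\Lambda_q$ is locally Lipschitz.

A minimizing sequence with $T_u=1$ has bounded energy. By convexity and \eqref{alex},
a subsequence converges uniformly to an element of $\A(\Omega)$. The limit is a
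minimizer, by \eqref{en} and Fatou's lemma.

Finally, let $u$ be a minimizer on a ball centered at the origin, and let $K_t$ be the
centered ball of radius $R(\Omega_t)$. Then $\gamma\le\gamma_u$ by Jensen's
inequality, and $|K_t|\ge|\Omega_t|$ by \eqref{bs}. Lemma \ref{energy} gives a radial
minimizer.
\end{proof}

\subsection{Asymmetry measures}
With $R=R(\Omega)$, we define the $L^2$ asymmetry and the Hausdorff asymmetry of
$\Omega$ by
\[
\delta_2(\Omega)=\min_{z\in\R^n}
\left\|\frac{h_{\Omega-z}}{R}-1\right\|_{L^2(\sigma)},
\qquad
\delta_H(\Omega)=\min_{z\in\R^n}
\left\|\frac{h_{\Omega-z}}{R}-1\right\|_{L^\infty} .
\]
The following estimate is of the kind used by Groemer and Schneider \cite{grsc}. We
need it with an arbitrary center.

\begin{lemma}\label{interp}
Let $0\in\Omega$, $R(\Omega)=1$ and $d=\|h_\Omega-1\|_\infty$. Then $d\le C_n$ and
\[
d^{(n+3)/2}\le C_n\int(h_\Omega-1)^2\,d\sigma .
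\]
\end{lemma}

\begin{proof}
The first bound holds since $0<h_\Omega\le\operatorname{diam}\Omega\le C_nR(\Omega)$.
For the second one it suffices to show that $|h_\Omega-1|\ge d/2$ on a spherical cap
of radius $c_n\sqrt d$. Note that $\Omega\subset(1+d)B$.

If $h_\Omega(\xi_0)=1+d$ for some $\xi_0$, then $(1+d)\xi_0\in\overline\Omega$. Hence
$h_\Omega(\xi)\ge(1+d)\,\xi\cdot\xi_0$, and the claim follows. Otherwise
$h_\Omega(\xi_0)=1-d$ for some $\xi_0$, and $d<1$. If $\xi$ makes with $\xi_0$ an acute
angle $\varphi$ with $\sin\varphi\le\sqrt d/4$, then
\[
h_\Omega(\xi)\le(1-d)\cos\varphi+\sqrt{(1+d)^2-(1-d)^2}\,\sin\varphi\le1-\frac d2 .
\qedhere
\]
\end{proof}

\section{The case of the Monge-Amp\`ere operator}
We now state the main result of the paper.

\begin{theo}\label{main}
Let $\Omega\subset\R^n$ be a bounded open convex set. The function
$q\mapsto r_q(\Omega)$ is continuous on $[0,\infty]$. It is constant if $\Omega$ is an
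ellipsoid, and strictly increasing otherwise.

In particular, let $0<q<p\le\infty$. Among bounded convex domains, ellipsoids are the
only maximizers of $\Lambda_p$ when $\Lambda_q$ is prescribed, and the only minimizers
of $\Lambda_q$ when $\Lambda_p$ is prescribed.
\end{theo}

The pair of exponents $(n+1,\infty)$ gives the following Faber-Krahn inequality and
stability result.

\begin{theo}\label{stab}
Let $\Omega\subset\R^n$ be a bounded open convex set. Then \eqref{afk} holds, that is
\begin{equation}\label{rem}
\frac{\lambda_n(\Omega)}{\lambda_n(\Omega^*_{n-1})}\ge
\left[\int\left(\frac{R(\Omega)}{h_{\Omega-z_\Omega}}\right)^{n}d\sigma\right]^2,
\end{equation}
with equality if and only if $\Omega$ is an ellipsoid. Moreover, if
$\lambda_n(\Omega)\le(1+\eps)\lambda_n(\Omega^*_{n-1})$ with $0\le\eps\le1$, then
\begin{equation}\label{l2}
n(n+1)\,\delta_2(\Omega)^2\le\eps\left(1+C_n\eps^{\frac2{n+3}}\right),
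\qquad \delta_H(\Omega)\le C_n\eps^{\frac2{n+3}},
\end{equation}
where $C_n$ depends only on $n$. In the first estimate, neither the exponent $2$ nor
the constant $n(n+1)$ can be improved as $\eps\to0$.
\end{theo}

\begin{rem}
The case $q=1$ of the second part of Theorem \ref{main} is the result of \cite{dmnst}.
Inequality \eqref{rem} says that, in \eqref{fk} with $k=n$, the arithmetic mean of the
support function can be replaced by its power mean of order $-n$. No lower order is
allowed, because equality holds for all ellipsoids.
\end{rem}

The proofs rest on three lemmas. The first one is the computation behind \cite{bnt}
and \cite[Theorem 4.3]{bb}.

\begin{lemma}\label{homot}
For $0<q<\infty$ we have
$r_q(\Omega)\ge r_0(\Omega)^{\frac{n+1}{q+n+1}}\,r_\infty(\Omega)^{\frac q{q+n+1}}$.
\end{lemma}

\begin{proof}
Let $v$ be a radial minimizer for $\Lambda_q(B)$, and let $\rho(t)$ be the radius of
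$\{-v>t\}$. The family $K_t=z_\Omega+\rho(t)(\Omega-z_\Omega)$ has
$\gamma=r_\infty^{-n}\gamma_v$ and $|K_t|=r_0^n\mu_v(t)$. By Lemma \ref{energy},
\[
\Lambda_q(\Omega)\le\Lambda_q(B)\,r_\infty^{-n}\,r_0^{-n(n+1)/q},
\]
and the claim follows from \eqref{rq}.
\end{proof}

Fix $q\in(0,\infty)$. For $u\in\A(\Omega)$ and $t\ge0$ we put
\[
F_u(t)=\int_t^\infty(s-t)s^{q-2}\mu_u(s)\,ds,\qquad
I_u(t)=\int_t^\infty s^{q-1}\mu_u(s)\,ds .
\]
The function $F_u$ is continuous, nonincreasing, and positive exactly on $[0,T_u)$,
and $qF_u(0)=\|u\|_q^q$. On $(0,\infty)$ it is of class $C^1$, and
\begin{equation}\label{F}
F_u'(t)=-\int_t^\infty s^{q-2}\mu_u(s)\,ds,\qquad I_u=F_u-tF_u' .
\end{equation}
We also let $e_u(t)=\int_t^{T_u}\gamma_u\,ds$, for $0\le t<T_u$. The next lemma
expresses this quantity through $F_u$ when $u$ is a minimizer.

\begin{lemma}\label{euler}
If $u$ is a minimizer for $\Lambda_q(\Omega)$ and $\kappa=\E(u)/\|u\|_q^q$, then
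\[
e_u(t)=\kappa\,\big(qF_u(t)-tF_u'(t)\big),\qquad 0<t<T_u .
\]
\end{lemma}

\begin{proof}
For $|\eta|<1$ let $\phi(s)=s+\eta(s-t)_+$, and apply Lemma \ref{energy} to the family
defined by $K_{\phi(s)}=\Omega_s$. We obtain $w\in\A(\Omega)$ with
\[
|w|\ge\phi(|u|),\qquad \E(w)\le\E(u)+\big((1+\eta)^{n+1}-1\big)e_u(t).
\]
Therefore the quotient
\[
\frac{\E(u)+((1+\eta)^{n+1}-1)\,e_u(t)}{\|\phi(|u|)\|_q^{n+1}}
\]
is minimal at $\eta=0$. Differentiating in $\eta$, we get
\[
e_u(t)=\kappa\int_\Omega|u|^{q-1}(|u|-t)_+\,dx
=\kappa\int_t^\infty\big(qs^{q-1}-(q-1)ts^{q-2}\big)\mu_u(s)\,ds .
\]
By \eqref{F}, this is the desired identity.
\end{proof}

The following comparison is the main step.

\begin{lemma}\label{comp}
Let $u$ be a minimizer for $\Lambda_q(\Omega)$. Let $v$ be a radial minimizer on the
ball of radius $r_q(\Omega)$, normalized so that $\|v\|_q=\|u\|_q$. Then $F_u\ge F_v$
on $[0,\infty)$.
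\end{lemma}

\begin{proof}
By the definition of $r_q$ we have $\E(v)=\E(u)$, so $u$ and $v$ have the same
constant $\kappa$ in Lemma \ref{euler}. For $A>0$ let
\[
v_A(x)=A\,v\big(A^{-\frac{n+1-q}{2n}}x\big),\qquad b=\frac{n+1+q}2 .
\]
Each $v_A$ is a radial minimizer on its own ball. Passing from $v$ to $v_A$ multiplies
both $\E(v)$ and $\|v\|_q^q$ by $A^b$. Hence Lemma \ref{euler} holds for $v_A$ with the
same $\kappa$. We use the index $A$ for the quantities related to $v_A$, so that
\[
F_A(t)=A^bF_v(t/A),\qquad T_A=AT_v .
\]
Fix $\theta>1$ and $A_1>0$ with $\theta A_1^b<1$. We shall prove that
$F_u\ge\theta F_{A_1}$. The lemma then follows by letting $\theta\to1$ and $A_1\to1$.

\emph{Step 1: choice of a level.} For $0<A\le A_1$ set
\[
\eta(A)=\max_{t\ge0}\,\big(\theta F_A(t)-F_u(t)\big)\ge0 .
\]
This function is continuous. It vanishes on some interval $(0,A_0]$, because $F_u$ is
positive near $0$. Suppose by contradiction that $\eta(A_1)>0$. Then there are values
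$A\in[A_0,A_1]$ for which $\eta=\eta(A)$ is positive and as small as we wish. Take one
of them, and let $t$ be a point where the maximum is attained.

We have $t>0$, since $\theta F_A(0)<F_v(0)=F_u(0)$. We have $t<T_A$, since
$\theta F_A(t)\ge\eta$. Thus
\[
F_u(t)=\theta F_A(t)-\eta,\qquad F_u'(t)=\theta F_A'(t).
\]
Distribution functions are right continuous. So, by \eqref{F}, the right second
derivative of $\theta F_A-F_u$ at $t$ exists and equals
$t^{q-2}(\theta\mu_A(t)-\mu_u(t))$. It cannot be positive, hence
\begin{equation}\label{touch1}
\mu_u(t)\ge\theta\mu_A(t)>0 .
\end{equation}
In particular $t<T_u$. By \eqref{F} and Lemma \ref{euler},
\begin{equation}\label{touch2}
I_u(t)=\theta I_A(t)-\eta,\qquad e_u(t)=\theta e_A(t)-\kappa q\eta .
\end{equation}

\emph{Step 2: replacement of the inner level sets.} Let $\rho(s)$ be the radius of
$\{-v_A>s\}$, and let $z$ be the Santal\'o point of $\Omega_t$. Consider the family
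\[
K_s=\Omega_s\quad(0\le s\le t),\qquad
K_s=z+\frac{\rho(s)}{\rho(t)}(\Omega_t-z)\quad(t<s<T_A).
\]
By \eqref{touch1}, $|K_s|\ge\theta\mu_A(s)$ for $s>t$. The Blaschke-Santal\'o
inequality for $\Omega_t$ and \eqref{touch1} give, for a.e.\ $s>t$,
\[
\gamma(s)=\frac{\rho(t)^n\,|(\Omega_t-z)^\circ|}{|\rho'(s)|^{n}}
\le\frac{\mu_A(t)}{\mu_u(t)}\,\frac{\omega_n}{|\rho'(s)|^n}
\le\frac{\gamma_A(s)}{\theta} .
\]
Let $w\in\A(\Omega)$ be the function given by Lemma \ref{energy}. By \eqref{touch2},
\begin{align*}
\|w\|_q^q&\ge\|u\|_q^q-qI_u(t)+q\theta I_A(t)=\|u\|_q^q+q\eta,\\
\E(w)&\le\E(u)-e_u(t)+\theta^{-1}e_A(t)
=\E(u)-(\theta-\theta^{-1})e_A(t)+\kappa q\eta .
\end{align*}
Since $u$ is a minimizer and $\|w\|_q>\|u\|_q$, we must have $\E(w)\ge\E(u)$. Therefore
\begin{equation}\label{small}
(\theta-\theta^{-1})\,e_A(t)\le\kappa q\eta .
\end{equation}

\emph{Step 3: the contradiction.} Let $\tau=t/T_A\in(0,1)$. By the definition of $F_A$
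we have $F_A(t)\le(T_A-t)|F_A'(t)|$. So Lemma \ref{euler} gives
\begin{equation}\label{low}
e_A(t)\ge\kappa\left(q+\frac\tau{1-\tau}\right)F_A(t).
\end{equation}
Since $\theta F_A(t)\ge\eta$, inequalities \eqref{small} and \eqref{low} imply
$\tau\le\tau_0$, where $\tau_0<1$ depends only on $\theta$ and $q$. But then
\[
F_A(t)=A^bF_v(\tau T_v)\ge A_0^bF_v(\tau_0T_v),
\]
and using \eqref{small} and \eqref{low} once more we find
\[
\eta\ge(\theta-\theta^{-1})\,A_0^b\,F_v(\tau_0T_v)>0 .
\]
The right-hand side does not depend on $A$. This is impossible, because $\eta$ can be
taken arbitrarily small.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic}, $r_q(\Omega)$ is continuous on $[0,\infty]$, and $\log r_q(\Omega)$
is locally Lipschitz on $(0,\infty)$. For a.e.\ $q$, both $p\mapsto\Lambda_p(\Omega)$ and
$p\mapsto\Lambda_p(B)$ are differentiable at $p=q$. Fix such a $q$, set $r=r_q(\Omega)$,
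and let $u,v$ be as in Lemma \ref{comp}. For every $p$,
\[
\Lambda_p(\Omega)\le\frac{\E(u)}{\|u\|_p^{n+1}},\qquad
\Lambda_p(rB)\le\frac{\E(v)}{\|v\|_p^{n+1}},
\]
with equality at $p=q$. So in each inequality the two sides have the same derivative
at $p=q$. On the other hand, by \eqref{rq},
\[
\log\frac{\Lambda_p(rB)}{\Lambda_p(\Omega)}
=n\left(1+\frac{n+1}p\right)\log\frac{r_p(\Omega)}r .
\]
Differentiating at $p=q$, and recalling that $\|u\|_q=\|v\|_q$, we obtain
\begin{equation}\label{der}
n\left(1+\frac{n+1}q\right)\frac{d}{dq}\log r_q(\Omega)
=\frac{n+1}{q\|u\|_q^q}\;\frac d{dp}\Big(\|u\|_p^p-\|v\|_p^p\Big)\Big|_{p=q} .
\end{equation}
For $p>q$, Fubini's theorem gives
\begin{equation}\label{mom}
\|u\|_p^p-\|v\|_p^p=p(p-q)(p-q+1)\int_0^\infty(F_u-F_v)\,t^{p-q-1}\,dt .
\end{equation}
We divide by $p-q$ and let $p\downarrow q$. By Lemma \ref{comp} and Fatou's lemma, the
derivative on the right of \eqref{der} is at least
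\[
q\int_0^\infty(F_u-F_v)\,\frac{dt}t\ge0 .
\]
Hence $r_q(\Omega)$ is nondecreasing in $q$. If $\Omega$ is an ellipsoid, then
$r_0=r_\infty$, and $r_q$ is constant.

Suppose that the derivative in \eqref{der} vanishes. Then $F_u=F_v$, so that
$\mu_u=\mu_v$. In particular $|\Omega|=|rB|$, that is $r_q(\Omega)=r_0(\Omega)$. Lemma
\ref{homot} and \eqref{bs} give $r_\infty(\Omega)=r_0(\Omega)$, and so $\Omega$ is an
ellipsoid. For every other domain the derivative is therefore positive almost
everywhere, and $r_q(\Omega)$ is strictly increasing. The last assertion of the theorem
follows from \eqref{rq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
By \eqref{rq}, $\lambda_n(\Omega)=\lambda_n(B)\,r_{n+1}(\Omega)^{-2n}$. Hence
\eqref{afk} and \eqref{rem} are both equivalent to $r_{n+1}\le r_\infty$. Theorem
\ref{main} proves them, together with the equality case.

To prove \eqref{l2}, we may assume that $R(\Omega)=1$ and $z_\Omega=0$. Let
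$f=h_\Omega-1$ and $d=\|f\|_\infty$. Then $f>-1$ and $\int f\,d\sigma=0$. By Taylor's
formula,
\[
\int(1+f)^{-n}\,d\sigma\ge1+\frac{n(n+1)}{2(1+d)^{n+2}}\int f^2\,d\sigma .
\]
So \eqref{rem} gives
\[
n(n+1)\int f^2\,d\sigma\le(1+d)^{n+2}\,\eps .
\]
By Lemma \ref{interp} we get $d\le C_n\eps^{2/(n+3)}$. Both estimates in \eqref{l2}
follow.

Finally, let $\Omega$ be an ellipsoid centered at the origin, with $R(\Omega)=1$. Then
$f$ is even, so $\delta_2(\Omega)^2=\int f^2\,d\sigma$, and \eqref{rem} is an equality.
As $\Omega$ tends to $B$, Taylor's formula gives
\[
\frac{\lambda_n(\Omega)}{\lambda_n(\Omega^*_{n-1})}-1
=n(n+1)\,\delta_2(\Omega)^2\,(1+O(d)).
\]
This proves the optimality of the exponent and of the constant.
\end{proof}

\begin{rem}
By \eqref{mom}, the minimizers in Lemma \ref{comp} satisfy $\|u\|_p\ge\|v\|_p$ for all
$p\in(q,\infty]$. For $q=n+1$ this is a reverse Chiti inequality for the
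Monge-Amp\`ere eigenfunction, in every dimension. Planar inequalities of this type are
proved in \cite{abi}.
\end{rem}

\begin{rem}
Let $M(\Omega)=|\Omega||\Omega^\circ|/\omega_n^2\le1$. Theorem \ref{stab} and Lemma
\ref{homot} give
\[
M(\Omega)^2\le\frac{\lambda_n(\Omega)}{\lambda_n(\Omega^*_0)}\le M(\Omega).
\]
Thus the deficit $1-\lambda_n(\Omega)/\lambda_n(\Omega_0^*)$ in the inequality of
\cite{bnt} lies between $1-M$ and $2(1-M)$. Its stability is therefore equivalent to
that of the Blaschke-Santal\'o inequality. Moreover, every lower bound for the volume
product gives a lower bound for $\lambda_n$ at fixed volume. This does not settle the
conjecture that simplices are the minimizers \cite{le}, which is proved for $n=2$ in
\cite{gu}.
\end{rem}

\begin{rem}
The radius $r_\infty$ also gives an affine version of the symmetrization of Talenti and
Tso. For $u\in\A(\Omega)$ put $\rho(t)=r_\infty(\Omega_t)$, and let $u^\circ$ be the
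radial function with $\{-u^\circ>t\}=\rho(t)B$. By \eqref{bs},
$\mu_{u^\circ}\ge\mu_u$.

The functional $N(f)=(\int f^{-n}d\sigma)^{-1/n}$ is superadditive on positive
functions, and $r_\infty(K)=\max_{z\in K}N(h_{K-z})$. Hence $\rho$ is concave. For
$t<t'$, centering both sets at the Santal\'o point of $\Omega_{t'}$, we get
\[
\rho(t)-\rho(t')\ge N(h_{\Omega_t}-h_{\Omega_{t'}})\ge(t'-t)\,N(y(t,\cdot)),
\]
where $y$ is computed with the right derivative. It follows that
$\omega_n|\rho'|^{-n}\le\gamma_u$ almost everywhere, and so $\E(u^\circ)\le\E(u)$. This
is a second proof of \eqref{afk}.

Applying \eqref{en} to $u+t$ in $\Omega_t$ shows that $\gamma_u(t)=Mu(\Omega_t)$ for
a.e.\ $t$. Suppose that $Mu=f\,dx$ with $f\in L^1(\Omega)$, and let $f^\#$ be the Schwarz
rearrangement of $f$, extended by zero. Then
$\omega_n|\rho'(t)|^{-n}\le\int_{\rho(t)B}f^\#\,dx$. Consequently $u^\circ\ge v$, where
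$v$ is the radial convex solution of $\det D^2v=f^\#$ in $r_\infty(\Omega)B$ with zero
boundary values.
\end{rem}

\section{The case of the $k$-Hessian operator, $2\le k\le n-1$}
In this section $\Omega$ has smooth boundary with positive Gauss curvature, and $u<0$
is a $k$-convex solution of
\[
\Sk_k(D^2u)=\lambda_k(\Omega)(-u)^k\ \text{ in }\Omega,\qquad u=0\ \text{ on }\de\Omega
\]
(see \cite{wang}). Affine invariance is lost, but the mean which defines the constraint
in \eqref{fk} can again be replaced by a mean of lower order.

Let $m=n-k+1$. For a convex set $K$ and an $m$-dimensional subspace $L$, let $r_L(K)$ be
the radius of the $m$-dimensional ball with the same volume as the projection $K|L$. We
set
\[
\mathcal R_a(K)=\left(\int r_L(K)^a\,dL\right)^{1/a},
\]
where $dL$ is the invariant probability measure on the Grassmannian, and
$\mathcal R_0$ is the geometric mean. By Kubota's formula, $\mathcal R_m(\Omega)$ is
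the radius of $\Omega^*_{k-1}$. Milman and Yehudayoff \cite{my} proved that
$\mathcal R_{-nm}(K)\ge r_0(K)$ for every convex body $K$. Since $-nm<n-2k<m$, we have
\begin{equation}\label{myy}
r_0(K)\le\mathcal R_{n-2k}(K)\le\mathcal R_m(K).
\end{equation}

\begin{theo}\label{maink}
Let $2\le k\le n-1$, and suppose that the eigenfunction $u$ has convex level sets. Then
$\lambda_k(\Omega)\ge\lambda_k(B)\,\mathcal R_{n-2k}(\Omega)^{-2k}$, that is
\begin{equation}\label{remk}
\frac{\lambda_k(\Omega)}{\lambda_k(\Omega^*_{k-1})}\ge
\left(\frac{\mathcal R_{n-k+1}(\Omega)}{\mathcal R_{n-2k}(\Omega)}\right)^{2k}.
\end{equation}
\end{theo}

\begin{rem}
The hypothesis on the level sets is the one made in \cite{dg,ga}. By \cite{lmqs} it
always holds for $k=2$. We do not remove it for $3\le k\le n-1$. The right-hand side of
\eqref{remk} is greater than $1$ unless all the $m$-dimensional projections of $\Omega$
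have the same volume. For centrally symmetric domains this happens only for balls, by
Aleksandrov's projection theorem.
\end{rem}

The proof applies the isoperimetric inequality in each projection before averaging, in
the spirit of \cite{zh}. We keep the notation $\Omega_t=\{-u>t\}$, $T=\max|u|$, and we
write
\[
a=n-2k,\qquad r_L(t)=r_L(\Omega_t),\qquad \rho(t)=\mathcal R_a(\Omega_t).
\]

\begin{lemma}\label{lemk}
Under the hypotheses of Theorem \ref{maink}, for a.e.\ $t\in(0,T)$ we have
$\rho'(t)<0$ and
\[
\int_{\Omega_t}\Sk_k(D^2u)\,dx\ge
\binom nk\omega_n\,\frac{\rho(t)^{n-k}}{|\rho'(t)|^{k}} .
\]
\end{lemma}

\begin{proof}
The equation is elliptic and analytic in $\Omega$, so $u$ is real analytic there. Hence
$\de\Omega_t$ contains no segment for $t>0$. Indeed, $u$ would otherwise be constant on
a whole chord of $\Omega$.

By Sard's theorem we may assume that $Du\ne0$ on $\de\Omega_t$, and also that the
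monotone function $\rho$ is differentiable at $t$. For $|\xi|=1$, let $x(\xi)$ be the
unique point of $\de\Omega_t$ with outer normal $\xi$, and put $y(\xi)=1/|Du(x(\xi))|$.
As $\delta\downarrow0$, the support points of $\Omega_{t+\delta}$ in the direction $\xi$
converge to $x(\xi)$. Their distance from $\de\Omega_t$ is $\delta y(\xi)+o(\delta)$.
Therefore
\begin{equation}\label{dini}
\liminf_{\delta\downarrow0}
\frac{h_{\Omega_t}(\xi)-h_{\Omega_{t+\delta}}(\xi)}\delta\ge y(\xi).
\end{equation}

Let $H_{k-1}$ be the normalized $(k-1)$-th mean curvature of $\de\Omega_t$. The image of
$H_{k-1}\,d\mathcal H^{n-1}$ under the Gauss map is the area measure of order $m-1$ of
$\Omega_t$. Let $\nu_L$ be the surface area measure of $\Omega_t|L$ in $L$, divided by
$m\omega_m$. Reilly's formula \cite{re} and Kubota's formula for area measures
\cite[Section 4.4]{sch} give
\begin{equation}\label{kub}
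\int_{\Omega_t}\Sk_k(D^2u)\,dx
=\frac1n\binom nk\int_{\de\Omega_t}H_{k-1}|Du|^k\,d\mathcal H^{n-1}
=\binom nk\omega_n\iint y^{-k}\,d\nu_L\,dL .
\end{equation}

Put $d_L=r_L(t)^{1-m}\int y\,d\nu_L>0$. We have $r_L(t)^m=\int h_{\Omega_t}\,d\nu_L$,
while Minkowski's first inequality in $L$ reads
\[
r_L(t)^{m-1}r_L(t+\delta)\le\int h_{\Omega_{t+\delta}}\,d\nu_L .
\]
By \eqref{dini} and Fatou's lemma,
$\liminf_{\delta\downarrow0}(r_L(t)-r_L(t+\delta))/\delta\ge d_L$. A second application
of Fatou's lemma gives, also when $a=0$,
\begin{equation}\label{rho}
-\rho'\ge\rho^{1-a}\int r_L^{a-1}d_L\,dL>0 .
\end{equation}

By the isoperimetric inequality in $L$, the total mass of $\nu_L$ is at least
$r_L^{m-1}$. H\"older's inequality then yields
\[
\int y^{-k}\,d\nu_L\ge\frac{r_L^{(m-1)(k+1)}}{(r_L^{m-1}d_L)^k}=r_L^{n-k}d_L^{-k} .
\]
The choice $a=n-2k$ is exactly the one for which
$r_L^{a(k+1)}=r_L^{n-k}d_L^{-k}\,(r_L^{a-1}d_L)^k$. Hence H\"older's inequality on the
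Grassmannian and \eqref{rho} give
\[
\int r_L^{n-k}d_L^{-k}\,dL\ge
\frac{\rho^{a(k+1)}}{\left(\int r_L^{a-1}d_L\,dL\right)^k}
\ge\frac{\rho^{n-k}}{|\rho'|^k} .
\]
Together with \eqref{kub}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maink}]
The function $\rho$ is continuous and strictly decreasing on $[0,T)$, and $\rho'\ne0$
almost everywhere. Hence its inverse is absolutely continuous. Let $\psi$ be this
inverse, extended to $[0,\rho(0)]$ by the value $T$ if necessary, so that
$\psi(\rho(0))=0$. By Lemma \ref{lemk},
\[
\int_\Omega(-u)\Sk_k(D^2u)\,dx=\int_0^T\!\!\int_{\Omega_t}\Sk_k(D^2u)\,dx\,dt
\ge\binom nk\omega_n\int_0^{\rho(0)}|\psi'|^{k+1}r^{n-k}\,dr .
\]
By \eqref{myy} we have $|\Omega_t|\le\omega_n\rho(t)^n$, and so
\[
\int_\Omega(-u)^{k+1}\,dx\le n\omega_n\int_0^{\rho(0)}\psi^{k+1}r^{n-1}\,dr .
\]
The quotient of the two right-hand sides is the radial Rayleigh quotient for the ball
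of radius $\rho(0)$. The radial eigenfunction of this ball solves the Euler equation of
that quotient and has constant sign. By Picone's inequality, it minimizes the quotient
among absolutely continuous functions vanishing at $\rho(0)$. We conclude that
\[
\lambda_k(\Omega)\ge\lambda_k(\rho(0)B)=\lambda_k(B)\,\mathcal R_{n-2k}(\Omega)^{-2k}.
\qedhere
\]
\end{proof}

\end{document}
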